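\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,shuffle}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Des}{Des}
\newcommand{\shu}{\shuffle}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\sbe}{\subseteq}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\io}{\iota}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}

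\begin{document}
\pagestyle{plain}

\title{Pattern avoidance, quasisymmetric functions,\\ and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set of permutations $\Pi$, let $Q_n(\Pi)$ be the sum of the fundamental quasisymmetric functions indexed by the descent sets of the $\Pi$-avoiding permutations of length $n$. Hamaker, Pawlowski, and Sagan classified the $\Pi\sbe\fS_3$ for which $Q_n(\Pi)$ is symmetric, or Schur nonnegative, for all $n$. We prove that no effective classification exists for patterns of arbitrary length. It is undecidable, given $\Pi\sbe\fS_k$, whether $Q_n(\Pi)$ is symmetric for all $n$. Schur nonnegativity for all $n$ is undecidable even among the $\Pi$ known to be symmetric. The proof also shows that Wilf equivalence of finite sets of patterns is undecidable. In addition, we answer a stability question of Hamaker, Pawlowski, and Sagan and disprove their conjecture on shuffles.
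\end{abstract}

\section{Introduction}

Write $\fS_n$ for the set of permutations of $[n]=\{1,\dots,n\}$, regarded as words. A {\em copy} of $\pi$ in $\si$ is a subsequence of $\si$ whose entries are in the same relative order as those of $\pi$. If there is one, then $\si$ {\em contains} $\pi$ and $\pi$ is a {\em pattern} of $\si$. Otherwise $\si$ {\em avoids} $\pi$. The set of $\si\in\fS_n$ avoiding all members of $\Pi$ is denoted $\fS_n(\Pi)$.

The {\em descent set} of $\si$ is $\Des\si=\{i\mid \si_i>\si_{i+1}\}$. Gessel's {\em fundamental quasisymmetric function}~\cite{ges} of degree $n$ indexed by $S\sbe[n-1]$ is
$$
F_S=\sum x_{i_1}x_{i_2}\cdots x_{i_n},
$$
summed over $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ for $j\in S$. The Schur function $s_\la$ is the sum of $F_{\Des P}$ over the $f^\la$ standard Young tableaux (SYT) $P$ of shape $\la$, where $i\in\Des P$ if $i+1$ lies in a lower row than $i$. A function is {\em Schur nonnegative} if it is a nonnegative linear combination of Schur functions, and so in particular symmetric. Our reference for symmetric functions and tableaux is Stanley~\cite{sta}.

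Hamaker, Pawlowski, and Sagan~\cite{hps} studied
$$
Q_n(\Pi)=\sum_{\si\in\fS_n(\Pi)}F_{\Des\si}
$$
and posed two problems: determine the $\Pi$ for which $Q_n(\Pi)$ is symmetric for all $n$, and determine which of these are Schur nonnegative for all $n$. The first is attributed to Sagan and Woo in~\cite{mar}. The main theorem of~\cite{hps} solves both for patterns of length three.

\begin{thm}[{\cite[Theorem 1.2]{hps}}]
\label{S3}
Let $\Pi\sbe\fS_3$ omit at least one of $123$ and $321$. Then $Q_n(\Pi)$ is symmetric for all $n$ if and only if it is Schur nonnegative for all $n$, and this happens exactly for the $\Pi$ in an explicit table.
\end{thm}

Later work extended the classification to small subsets of $\fS_k$ for every $k$. Bloom and Sagan~\cite{bs} treated sets with at most two elements. Marmor~\cite{mar} proved that, for $k\ge5$, symmetry forces $\#\Pi\ge k-1$ unless $\Pi$ consists of monotone permutations. Le~\cite{le} classified the $\Pi\sbe\fS_k$ with $\#\Pi\le k-1$ for which $Q_n(\Pi)$ is always symmetric, and found that they too are Schur nonnegative. One would like a version of Theorem~\ref{S3} with no restriction on $k$ or on $\#\Pi$. We show that there is none, for either problem.

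\begin{thm}
\label{main}
No algorithm whose input is an integer $k$ and a set $\Pi\sbe\fS_k$ can perform either of the following tasks.
\begin{enumerate}
\item Decide whether $Q_n(\Pi)$ is symmetric for all $n$. This remains impossible under the promise that $Q_n(\Pi)$ is either Schur nonnegative for all $n$ or nonsymmetric for all sufficiently large $n$.
\item Decide whether $Q_n(\Pi)$ is Schur nonnegative for all $n$. This remains impossible under the promise that $Q_n(\Pi)$ is symmetric for all $n$.
\end{enumerate}
\end{thm}

A failure of either property can be detected by computing $Q_1(\Pi),Q_2(\Pi),\dots$ in turn. Hence the theorem implies that no algorithm, even one which runs forever, can list exactly the $\Pi$ having the property. So the table in Theorem~\ref{S3} cannot be replaced by any computable collection of infinite families.

The closest earlier undecidability result is due to Garrabrant and Pak~\cite{gp}. They proved that one cannot decide whether $\#\fS_n(\Pi)\equiv\#\fS_n(\Pi')\pmod 2$ for all $n$. The corresponding problem for equality, that is, for {\em Wilf equivalence}, was raised by Vatter and left open in~\cite[Section 8]{gp}. Symmetry is a system of exact equalities, so a parity argument does not suffice for us, and we settle that problem on the way (Corollary~\ref{wilf}).

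Here is the plan of the paper. Section~\ref{pre} collects facts about permutation classes and the Robinson-Schensted bijection. In Section~\ref{we} we encode Post's correspondence problem in a pair of pattern sets. In Section~\ref{sym} we build both sets, with opposite signs, into a single class, which proves part 1 of Theorem~\ref{main}. Section~\ref{shuffles} reviews shuffles and gives a counterexample to the conjecture in~\cite{hps} that they preserve Schur nonnegativity. Part 2 is deduced from Hilbert's tenth problem in Section~\ref{non}. The final section treats stability and lists some remaining problems.

\section{Classes and the Robinson-Schensted bijection}
\label{pre}

Let $\fS$ be the set of all permutations, including the empty one, and put $\fS(\Pi)=\bigcup_n\fS_n(\Pi)$. We often identify a sequence of distinct numbers with the permutation having the same relative order. We write $\si-x$ for $\si$ with the entry $x$ deleted, and $\si_{\le v}$ and $\si_{>v}$ for the subsequences of entries at most $v$ and greater than $v$. Let $\io_k=12\dots k$ and $\de_k=k\dots21$. The {\em direct sum} $\pi\oplus\si$ consists of a copy of $\pi$ followed by a copy of $\si$ on larger values. In the {\em skew sum} $\pi\ominus\si$ the copy of $\si$ is on smaller values. For $A\sbe\fS$ put
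$$
F(A)=\sum_{\si\in A}F_{\Des\si},
$$
where the degree of each term is the length of $\si$. Such a sum is called symmetric or Schur nonnegative if all its homogeneous components are.

A {\em class} is a set $\cC\sbe\fS$ closed under taking patterns. It is {\em $q$-bounded} if every permutation outside $\cC$ has a pattern of length at most $q$ outside $\cC$. In that case, for $k\ge q$ and $\Pi=\fS_k-\cC$,
\begin{equation}
\label{onelength}
\fS_n(\Pi)=\begin{cases}\fS_n&\text{if $n<k$,}\\ \cC\cap\fS_n&\text{if $n\ge k$.}\end{cases}
\end{equation}
Since $F(\fS_n)=s_1^n$ is Schur nonnegative, it will be enough to work with classes. Membership in each of our classes can be tested directly from its definition. So in order to compute $\Pi$ we need only compute a bound $q$.

Let $P(\si)$ and $Q(\si)$ be the insertion and recording tableaux of $\si$. The {\em Knuth class} of an SYT $P$ is $K(P)=\{\si\mid P(\si)=P\}$, and a union of Knuth classes is called {\em Knuth closed}. Define $t_L(\si)$ to be the least number of entries whose deletion from $\si$ leaves a sequence avoiding $\de_{L+1}$. The following facts are standard; see~\cite{sta}. Part (b) is Greene's theorem~\cite{gre}.

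\begin{thm}
\label{RS}
Let $P(\si)$ have shape $\la$.
\begin{enumerate}
\item[(a)] $\Des\si=\Des Q(\si)$. Consequently $F(K(P(\si)))=s_\la$.
\item[(b)] $t_L(\si)=\la_{L+1}+\la_{L+2}+\cdots$. In particular, $\si$ avoids $\de_{L+1}$ if and only if $\la$ has at most $L$ rows.
\item[(c)] $P(\si_{\le v})$ consists of the entries of $P(\si)$ which are at most $v$, and $P(\si_{>v})$ is determined by $P(\si)$.
\item[(d)] Suppose the entries of $\si$ with values in some interval are rearranged among their positions, without changing the recording tableau of the subsequence they form. Then $Q(\si)$ does not change.\qed
\end{enumerate}
\end{thm}

Part (d) holds because $Q(\si)=P(\si^{-1})$, and the operation replaces a factor of $\si^{-1}$ by a Knuth equivalent factor. By (a), $F(A)$ is Schur nonnegative whenever $A$ is Knuth closed.

The statistic $t_L$ cannot increase when entries are deleted. The usual branching argument shows that large values of it have short witnesses.

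\begin{lem}
\label{branch}
If $t_L(\si)>M\ge0$, then $\si$ has a pattern $\rho$ of length at most $(L+2)^{M+1}$ with $t_L(\rho)>M$.
\end{lem}
\begin{proof}
Choose a copy $C$ of $\de_{L+1}$ in $\si$. If $M=0$, take $\rho=C$. Otherwise, for each $x\in C$, induction gives a subsequence $\rho_x$ of $\si-x$ of length at most $(L+2)^M$ with $t_L(\rho_x)\ge M$. Let $\rho$ be the union of $C$ and the $\rho_x$. To destroy all copies of $\de_{L+1}$ in $\rho$ one must delete some $x\in C$ and at least $M$ entries of $\rho_x$. The length of $\rho$ is at most $(L+1)(1+(L+2)^M)\le(L+2)^{M+1}$.
\end{proof}

\section{Wilf equivalence}
\label{we}

An instance of {\em Post's correspondence problem} is a finite list of pairs $(u_i,v_i)$ of nonempty words in two letters $\mathsf a,\mathsf b$. A {\em solution} is a nonempty sequence of indices with $u_{i_1}\cdots u_{i_j}=v_{i_1}\cdots v_{i_j}$. Post~\cite{pos} proved that the existence of a solution is undecidable. The goal of this section is the following reduction.

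\begin{thm}
\label{post}
There are an absolute constant $L$ and an algorithm which computes, from an instance of Post's problem, an integer $e\ge3$ and sets $\Sigma_0,\Sigma_1\sbe\fS_e$ such that the numbers
$$
\Delta(T)=\#\{\tau\in\fS(\Sigma_0)\mid Q(\tau)=T\}-\#\{\tau\in\fS(\Sigma_1)\mid Q(\tau)=T\}
$$
have the following properties.
\begin{enumerate}
\item[(a)] $\Delta(T)\ge0$ for every SYT $T$.
\item[(b)] If there is no solution, then $\Delta(T)=0$ for every $T$.
\item[(c)] If there is a solution, then for every sufficiently large $n$ some $T$ with $n$ boxes and at most $L$ rows has $\Delta(T)>0$.
\end{enumerate}
\end{thm}

Two devices come from Garrabrant and Pak~\cite{gp}: using simple permutations as symbols which are forced to occur as blocks, and exchanging one such block for another. We will exchange the blocks along entire components of a graph, and this is what gives an exact count. Checking a solution with two pointers moving along one word is familiar from the theory of two-head automata~\cite{ros}.

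A {\em block} of a permutation is a set of entries which are consecutive in both position and value. A permutation is {\em simple} if it has no block with more than one entry other than the whole permutation. The proportion of simple permutations in $\fS_\ell$ tends to a positive limit~\cite{aak}. At most $9^\ell$ permutations in $\fS_\ell$ avoid $4321$, and the number of SYT with $\ell$ boxes is $o(\ell!)$. So we may fix, once and for all, an integer $\ell$ and eight distinct simple permutations $\theta_c\in\fS_\ell$ which contain $4321$ and have the same recording tableau. We index them by the {\em colors}
$$
c\in\{\mathsf a,\ \mathsf b,\ \mathsf g,\ \mathsf s_0,\ \mathsf h_0,\ \mathsf h_1,\ \mathsf t_0,\ \mathsf t_1\}.
$$
A copy of $\theta_c$ is a {\em tile} of color $c$, and a permutation is {\em tidy} if all its tiles are blocks. A block meets a tile in a block of that tile. Therefore
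\begin{equation}
\label{meet}
\text{a block of size $\ell$ either equals a given tile or meets it in at most one entry.}
\end{equation}

\begin{lem}
\label{recolor}
Let $\tau$ be tidy. Then distinct tiles of $\tau$ are disjoint. If the entries of one tile are rearranged so as to change its color, then the resulting permutation $\tau'$ is tidy, its other tiles are exactly the other tiles of $\tau$, and $Q(\tau')=Q(\tau)$.
\end{lem}
\begin{proof}
Let $C$ be a tile, and suppose another tile meets it. By~\eqref{meet} they share a single entry. Replace that entry by one which is neither first nor last in $C$. Since $C$ is a block this gives a tile, but its positions are not consecutive, a contradiction.

Now recolor $C$, which remains a block. By~\eqref{meet}, any other tile of $\tau'$ meets $C$ in at most one entry, so the entries of $\tau$ in the same positions form a tile of $\tau$. That tile is disjoint from $C$ by the first paragraph. Conversely, the other tiles of $\tau$ are untouched. The last claim follows from Theorem~\ref{RS} (d).
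\end{proof}

Thus in a tidy permutation we may treat the tiles as colored points in the plane. Tiles colored $\mathsf a$ or $\mathsf b$ are {\em letters}, those colored $\mathsf g$ are {\em glue}, and the rest are {\em heads}. The subscript on the color of a head is its {\em bit}. A head colored $\mathsf s_0$ is a {\em source}, and one colored $\mathsf t_0$ or $\mathsf t_1$ is a {\em terminal}.

Fix an instance of Post's problem. A {\em chain} is a sequence of letters $r_0,r_1,\dots,r_{j+1}$, listed from left to right, such that for each $i\le j$ some glue tile lies above and to the left of both $r_i$ and $r_{i+1}$. It {\em spells} the word formed by the colors of $r_1,\dots,r_j$. For heads $x,y$, draw an arrow $x\to y$ if there is an index $i$ for which both of the following exist:
\begin{itemize}
\item a chain spelling $u_i$ such that, horizontally, $x$ lies between its first two letters and $y$ lies between its last two;
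\item a chain spelling $v_i$ such that, vertically, $x$ lies between its first two letters and $y$ lies between its last two.
\end{itemize}
Call a permutation {\em admissible} if it is tidy and satisfies the following conditions.
\begin{enumerate}
\item[(A1)] The letters form an increasing sequence.
\item[(A2)] No glue tile lies above and to the left of three letters.
\item[(A3)] A source or terminal lies above a letter if and only if it lies to the right of that letter.
\item[(A4)] No arrow points to a source, and no head receives arrows from two different heads.
\item[(A5)] Heads joined by an arrow have the same bit.
\end{enumerate}
For $i=0,1$, let $\cA_i$ be the set of admissible permutations in which every terminal has bit $i$.

A failure of tidiness is witnessed by a tile and one more entry. Each of the other conditions forbids certain configurations of tiles. If $w$ is the greatest length of a word in the instance, then a chain and its glue use at most $2w+3$ tiles, so each forbidden configuration uses at most $8w+15$ tiles. It follows that $\cA_0$ and $\cA_1$ are $e$-bounded classes, where $e=\ell(8w+15)$.

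A {\em component} will mean a connected component of the graph on the heads obtained by ignoring the directions of the arrows. Let $\cS$ be the set of $\tau\in\cA_0$ in which some component contains both a source and a terminal.

\begin{lem}
\label{flip}
There is a bijection $\cA_1\to\cA_0-\cS$ which preserves recording tableaux.
\end{lem}
\begin{proof}
Let $\tau\in\cA_1$. By (A5), a component containing a terminal has all its bits equal to $1$, and so contains no source. In all such components change $\mathsf h_1$ to $\mathsf h_0$ and $\mathsf t_1$ to $\mathsf t_0$. By Lemma~\ref{recolor} this preserves tidiness, the arrows, (A1)--(A4), and the recording tableau. It also preserves (A5), so the result lies in $\cA_0-\cS$. For a member of $\cA_0-\cS$, the components containing a terminal have all bits $0$ and no source. Changing their bits to $1$ gives the inverse map.
\end{proof}

\begin{lem}
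\label{solution}
If the instance has no solution, then $\cS$ is empty. If it has a solution, then $\cS$ contains a permutation avoiding $\de_{3\ell+1}$ of every sufficiently large length.
\end{lem}
\begin{proof}
Let $\tau\in\cS$ and take a shortest undirected path $x_0,\dots,x_j$ from a source to a terminal. By (A4) and induction along the path, $x_0\to x_1\to\dots\to x_j$. Let $z_1z_2\dots$ be the colors of the letters from left to right. Let $X(x)$ and $Y(x)$ be the numbers of letters to the left of and below a head $x$. By (A1) and (A2), every chain consists of consecutive letters. So if $x\to y$, then for some $i$
$$
z_{X(x)+1}\cdots z_{X(y)}=u_i\qquad\text{and}\qquad z_{Y(x)+1}\cdots z_{Y(y)}=v_i.
$$
By (A3) we have $X(x_0)=Y(x_0)$ and $X(x_j)=Y(x_j)$. Hence the indices along the path form a solution.

Conversely, let $i_1,\dots,i_j$ be a shortest solution, with common word $z_1\cdots z_n$. Let $X_p$ and $Y_p$ be the lengths of $u_{i_1}\cdots u_{i_p}$ and $v_{i_1}\cdots v_{i_p}$. Put $z_0=z_{n+1}=\mathsf a$ and plot
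\begin{itemize}
\item a point of color $z_p$ at $(p,p)$ for $0\le p\le n+1$;
\item a point of color $\mathsf g$ at $(p-1/3,\ p+4/3)$ for $0\le p\le n$;
\item a point $x_p$ at $(X_p+1/2,\ Y_p+1/2)$ for $0\le p\le j$, colored $\mathsf s_0$ if $p=0$, $\mathsf t_0$ if $p=j$, and $\mathsf h_0$ otherwise.
\end{itemize}
These points form three increasing sequences, so they avoid $4321$. Replace each point of color $c$ by a block which is a copy of $\theta_c$, obtaining a permutation $\tau$ which avoids $\de_{3\ell+1}$. By~\eqref{meet}, any further tile of $\tau$ would use at most one entry from each of these blocks. This is impossible since tiles contain $4321$. So $\tau$ is tidy, and (A1), (A2), (A3), and (A5) are clear.

We have $x_{p-1}\to x_p$ for $1\le p\le j$. Any arrow $x_p\to x_{p'}$ has $p'>p$. If $p'>p+1$, we could replace $i_{p+1},\dots,i_{p'}$ by a single index and shorten the solution. Thus there are no other arrows, (A4) holds, and $\tau\in\cS$. Finally, no $\theta_c$ ends with its maximum. So $\tau\oplus\io_r$ has the same tiles as $\tau$, and it lies in $\cS$ for every $r$.
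\end{proof}

\begin{proof}[Proof of Theorem~\ref{post}]
Take $L=3\ell$ and $\Sigma_i=\fS_e-\cA_i$. By~\eqref{onelength} and Lemma~\ref{flip}, $\Delta(T)$ is zero if $T$ has fewer than $e$ boxes, and otherwise counts the $\tau\in\cS$ with $Q(\tau)=T$. Now apply Lemma~\ref{solution}.
\end{proof}

Summing $\Delta(T)$ over the tableaux with $n$ boxes gives the following.

\begin{cor}
\label{wilf}
No algorithm decides, given $k$ and $\Pi,\Pi'\sbe\fS_k$, whether $\#\fS_n(\Pi)=\#\fS_n(\Pi')$ for all $n$.\qed
\end{cor}

\section{Symmetry}
\label{sym}

Part 1 of Theorem~\ref{main} follows from~\eqref{onelength}, Post's theorem, and the next result.

\begin{thm}
\label{symthm}
From an instance of Post's problem one can compute $q$ and a $q$-bounded class $\cC$ with the following properties. If there is no solution, then $F(\cC)$ is Schur nonnegative. If there is a solution, then $F(\cC\cap\fS_n)$ is nonsymmetric for all sufficiently large $n$.
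\end{thm}

Throughout this section $L,e,\Sigma_0,\Sigma_1$ are as in Theorem~\ref{post}, and $m=2e$. Let $\chi_i(\tau)$ be $1$ if $\tau\in\fS(\Sigma_i)$ and $0$ otherwise. We will start from a Knuth closed class and exchange some of its members for nonmembers, in such a way that the net change is governed by $\chi_0-\chi_1$. The minus sign is the obstacle, because the permutations which {\em contain} a member of $\Sigma_1$ do not form a class. We get around this by marking the first copy of such a member.

A {\em cut permutation} is a pair $(\tau,g)$, where $\tau\in\fS_n$ and $g=(g_0,\dots,g_m)$ is a sequence of nonnegative integers with sum $n$. The $g_0$ smallest entries of $\tau$ form {\em band} $0$, the next $g_1$ form band $1$, and so on. A pattern of $(\tau,g)$ is obtained by deleting entries, with each remaining entry staying in its band. This defines {\em cut classes} and $q$-bounded cut classes just as before. For a cut class $\cD$, let $\cD[\tau]$ be the number of $g$ with $(\tau,g)\in\cD$. Let $\cD_*$ be the cut class defined by $g_m=0$.

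\begin{lem}
\label{cut}
There are $m$-bounded cut classes $\cD_1,\dots,\cD_{3e}$ such that, for every $\tau$,
$$
\sum_{i=1}^{3e}\big(\cD_i[\tau]-\cD_*[\tau]\big)=\chi_0(\tau)-\chi_1(\tau).
$$
\end{lem}
\begin{proof}
Order the copies in $\tau$ of members of $\Sigma_1$ lexicographically by their sets of values. There are $e$ odd-numbered bands. We use the sets of cut permutations defined by the following $1+1+(m-1)+(e-1)=3e$ conditions.
\begin{enumerate}
\item[(i)] $g_1=\dots=g_m=0$ and $\tau\in\fS(\Sigma_0)$.
\item[(ii)] Either some odd band is empty, or every odd band has exactly one entry and these entries form the first copy in $\tau$ of a member of $\Sigma_1$.
\item[(iii)] For each $j$ with $2\le j\le m$: either $g_m=0$, or $g_m=1$ and $g_j=\dots=g_{m-1}=0$.
\item[(iv)] For each $j$ with $1\le j\le e-1$: $g_m=0$ and at least one of $g_0,\dots,g_{j-1}$ is zero.
\end{enumerate}
Each condition is preserved by deletion. For (ii), deleting the only entry of an odd band empties it, while deleting from an even band cannot create an earlier copy. A violation of (i), (iii), or (iv) is witnessed by at most $e$ entries. If (ii) is violated, keep one entry from each odd band. Keep also a second entry from some odd band if there is one. If there is none and the kept entries form a copy of a member of $\Sigma_1$, keep an earlier copy as well. This gives a violation with at most $2e$ entries.

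Let $\tau\in\fS_n$, put $y=1/(1-z)$, and write $[z^n]$ for the coefficient of $z^n$. Then $\cD_*[\tau]=[z^n]y^m$. The numbers of $g$ satisfying (i)--(iv) are, respectively,
$$
\chi_0(\tau),\qquad [z^n]\big((1-z^e)y^{m+1}+y\big)-\chi_1(\tau),\qquad [z^n](y^m+zy^j),\qquad [z^n](1-z^j)y^m.
$$
For (ii) we have used that the second alternative holds for exactly $1-\chi_1(\tau)=[z^n]y-\chi_1(\tau)$ choices of $g$. Since $zy^j=y^j-y^{j-1}$, the series appearing here sum to
$$
\sum_{j=0}^{e-1}z^jy^m+y+(m-1)y^m+(y^m-y)+\sum_{j=1}^{e-1}(1-z^j)y^m=3e\,y^m,
$$
and the lemma follows.
\end{proof}

Next we find cut permutations at the boundary of a Knuth closed class. Set
$$
a=L+3,\qquad M=a+m,\qquad B=L(M+1).
$$
Let $\phi\in\fS_B$ be the skew sum of $L$ copies of $\io_{M+1}$, which we call the {\em runs} of $\phi$. There are $\binom m2-1\ge3e$ permutations in $\fS_m$ with descent set $\{2\}$. Choose distinct ones $\pi_1,\dots,\pi_{3e}$, note that they avoid $321$, and put
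$$
\rho_i=(\de_a\oplus\pi_i)\ominus\phi.
$$

We use three statistics. Let $t(\si)=t_L(\si)$, and let $t'(\si)$ be the value of $t$ on $\si$ with its largest entry deleted. Let $b(\si)$ be the greatest number of entries lying below a copy of $\de_a$ in $\si$, with $b(\si)=-1$ if there is no copy. So $b(\si)\ge j\ge0$ if and only if $\si_{>j}$ contains $\de_a$. None of the three increases under deletion, and by Theorem~\ref{RS} they are constant on Knuth classes. Therefore
$$
\cK^+=\{\si\mid t(\si)\le M\text{ and }b(\si)\le B\}
\quad\text{and}\quad
\cK=\{\si\in\cK^+\mid t'(\si)<M\text{ or }b(\si)<B\}
$$
are Knuth closed classes. Let $\cX_i$ be the set of $\si\in\cK^+$ which contain $\rho_i$, and let $\cX=\bigcup_i\cX_i$.

\begin{lem}
\label{rigid}
If $\si\in\cX_i$, then any copy of $\rho_i$ in $\si$ consists of the first $M$ entries together with the values $1,\dots,B$. Moreover $\si_a=B+1$ and $\si_{M+1}\le B$, the sequence $\si_{M+1}\si_{M+2}\cdots$ avoids $\de_{L+1}$, and $t(\si)=M$ and $b(\si)=B$. In particular, the sets $\cX_i$ are disjoint.
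\end{lem}
\begin{proof}
Fix a copy of $\rho_i$, and call the part of it corresponding to $\phi$ the {\em frame}. The $B$ entries of the frame lie below the part corresponding to $\de_a$. Since $b(\si)\le B$, no other entry does. So the frame consists of the values $1,\dots,B$, the smallest entry of that copy of $\de_a$ is $B+1$, and $b(\si)=B$.

Let $Z$ be a set of $t(\si)\le M$ entries whose deletion destroys all copies of $\de_{L+1}$. Each run of the frame has an entry outside $Z$, and these entries form a copy of $\de_L$. Any entry preceding the whole frame exceeds $B$ and extends this copy, so it belongs to $Z$. Our copy of $\rho_i$ supplies $M$ such entries. Hence there are no others, and they make up $Z$.
\end{proof}

For $\si\in\cX$ we use the names
$$
\si=\underbrace{\si_1\cdots\si_a}_{\text{fence}}\ \underbrace{\si_{a+1}\cdots\si_M}_{\text{markers}}\ \underbrace{\si_{M+1}\si_{M+2}\cdots}_{\text{core}}.
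$$
The {\em payload} is the subsequence $\tau$ of core entries greater than $\si_1$. The values of the $m$ markers, which all exceed $\si_1$, divide it into bands $0,\dots,m$. This gives a cut permutation $c(\si)=(\tau,g)$.

Deleting the markers from $\si$ leaves a permutation $\be$ with the following properties.
\begin{enumerate}
\item[(B1)] $\be_1>\dots>\be_a=B+1$.
\item[(B2)] The values $1,\dots,B$ form a copy of $\phi$ which starts in position $a+1$.
\item[(B3)] $\be_{a+1}\be_{a+2}\cdots$ avoids $\de_{L+1}$.
\item[(B4)] $b(\be)\le B$.
\end{enumerate}
Call any permutation with these properties a {\em base}. Its fence, its core, and its payload $\tau(\be)$ are defined as above.

\begin{lem}
\label{param}
For each $i$, the map $\si\mapsto(\be,g)$ is a bijection from $\cX_i$ to the set of pairs in which $\be$ is a base and $(\tau(\be),g)$ is a cut permutation. The descent set of $\si$ is
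$$
S(\be)=[a-1]\cup\{a+2,\ M\}\cup\{j+m\mid j\in\Des\be,\ j>a\}.
$$
Furthermore, $\si\in\cK$ if and only if $g_m=0$.
\end{lem}
\begin{proof}
Given $(\be,g)$, there is a unique way to insert a copy of $\pi_i$ just after the fence, with values above $\be_1$, so that it cuts the payload according to $g$. The result $\si$ contains $\rho_i$, and $t(\si)\le M$ by (B3). A decreasing subsequence of $\si$ which misses the fence has length at most $2+L<a$. So every copy of $\de_a$ starts in the fence, and therefore lies below all the markers. Thus $b(\si)=b(\be)\le B$ and $\si\in\cX_i$. This proves bijectivity, and the descent set can be read off.

Since $b(\si)=B$, we have $\si\in\cK$ if and only if $t'(\si)<M$. If $g_m=0$, then the largest entry is a marker, and deleting the other $M-1$ entries outside the core shows that $t'(\si)<M$. If $g_m>0$, then deleting the largest entry leaves a member of $\cX_i$, so $t'(\si)=M$ by Lemma~\ref{rigid}.
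\end{proof}

We can now define the class promised in Theorem~\ref{symthm}:
$$
\cC=(\cK-\cX)\ \cup\ \bigcup_{i=1}^{3e}\{\si\in\cX_i\mid c(\si)\in\cD_i\}.
$$

\begin{lem}
\label{isclass}
The set $\cC$ is a $q$-bounded class, where $q=(L+2)^{M+1}+M+B+m$.
\end{lem}
\begin{proof}
The set $\cK-\cX$ is a class, since it consists of the members of $\cK$ avoiding every $\rho_i$. Let $\si\in\cX_i\cap\cC$ and let $x$ be an entry of $\si$. If $x$ is among the first $M$ entries, then $t'(\si-x)\le t(\si-x)<M$. If $x\le B$, then $b(\si-x)<B$. For otherwise some copy of $\de_a$ in $\si$ would lie above $B$ entries other than $x$, hence above $x$ too, contradicting $b(\si)=B$. In both cases $\si-x$ lies in $\cK$, and by Lemma~\ref{rigid} it does not lie in $\cX$. For any other $x$ we have $\si-x\in\cX_i$, and $c(\si-x)$ is a pattern of $c(\si)$, possibly equal to it. So $\cC$ is a class.

Now suppose $\si\notin\cC$. There are three cases.

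If $\si\notin\cK^+$, then $t(\si)>M$ or $b(\si)>B$. The first is witnessed by at most $(L+2)^{M+1}$ entries, by Lemma~\ref{branch}, and the second by $a+B+1$ entries. The resulting pattern is outside $\cK^+\supseteq\cC$.

If $\si\in\cK^+-\cX$, then $\si\notin\cK$, so $t'(\si)\ge M$ and $b(\si)=B$. Keep the largest entry, at most $(L+2)^M$ other entries on which $t\ge M$, and $a+B$ entries witnessing $b(\si)=B$. The resulting pattern is in neither $\cK$ nor $\cX$.

If $\si\in\cX_i$, then $c(\si)\notin\cD_i$. Keep the $M+B$ entries of the copy of $\rho_i$, and at most $m$ payload entries which witness $c(\si)\notin\cD_i$. The resulting pattern is in $\cX_i-\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symthm}]
The classes $\cC$ and $\cK$ agree outside $\cX$. So Lemmas~\ref{param} and~\ref{cut} give
\begin{align*}
F(\cC)-F(\cK)&=\sum_\be\sum_{i=1}^{3e}\big(\cD_i[\tau(\be)]-\cD_*[\tau(\be)]\big)F_{S(\be)}\\
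&=\sum_\be\big(\chi_0(\tau(\be))-\chi_1(\tau(\be))\big)F_{S(\be)},
\end{align*}
where $\be$ runs over all bases and the degree of $F_{S(\be)}$ is $m$ more than the length of $\be$.

Suppose we rearrange the payload of a base $\be$ without changing the recording tableau of the payload, obtaining $\be'$. Conditions (B1) and (B2) are unaffected. By Theorem~\ref{RS} (d) the recording tableau of the core is unchanged, so (B3) holds and $S(\be')=S(\be)$. By (B3), every copy of $\de_a$ in $\be'$ starts in the fence and so lies below the payload. Hence (B4) holds and $\be'$ is a base.

Call such $\be$ and $\be'$ equivalent. As $\be'$ runs over the bases equivalent to $\be$, its payload runs exactly once over the permutations with recording tableau $Q(\tau(\be))$. Therefore
\begin{equation}
\label{error}
F(\cC)=F(\cK)+\sum_\be\Delta\big(Q(\tau(\be))\big)F_{S(\be)},
\end{equation}
with one $\be$ from each equivalence class. The first term is Schur nonnegative because $\cK$ is Knuth closed. If there is no solution, then the sum vanishes and we are done.

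Suppose there is a solution, and let $E_n$ be the degree $n$ part of the sum in~\eqref{error}. Its terms have nonnegative coefficients by Theorem~\ref{post} (a). If $\tau$ avoids $\de_{L+1}$, then $(\de_a\ominus\phi)\oplus\tau$ is a base with payload $\tau$. So Theorem~\ref{post} (c) shows that $E_n\ne0$ for all large $n$. Every $S(\be)$ contains $1$ and omits $a$. Hence the monomial $x_1\cdot x_1x_2\cdots x_{n-1}$ has coefficient zero in $E_n$, while $x_a\cdot x_1x_2\cdots x_{n-1}$ has a positive coefficient. Thus $E_n$ is not symmetric, and neither is $F(\cC\cap\fS_n)$.
\end{proof}

\section{Shuffles}
\label{shuffles}

For $\pi\in\fS_i$ and $\pi'\in\fS_j$, let $\pi\shu\pi'$ be the set of $\si\in\fS_{i+j}$ such that $\si_{\le i}=\pi$ and $\si_{>i}$ is a copy of $\pi'$. The shuffle of two sets is the union of the shuffles of their members. The product rule for fundamental quasisymmetric functions says that
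\begin{equation}
\label{product}
F(A\shu A')=F(A)F(A')\qquad\text{for $A\sbe\fS_i$ and $A'\sbe\fS_j$.}
\end{equation}
For a set $\Pi$ of nonempty permutations, put $R(\Pi)=1-(1-s_1)F(\fS(\Pi))$. We will need the following results.

\begin{thm}[{\cite[Sections 3 and 5]{hps}}]
\label{shuthm}
Let $\Pi,\Pi'$ be sets of nonempty permutations.
\begin{enumerate}
\item[(a)] $F(\fS(\Pi\shu\Pi'))=F(\fS(\Pi))+R(\Pi)F(\fS(\Pi'))$. Hence $R(\Pi\shu\Pi')=R(\Pi)R(\Pi')$.
\item[(b)] If $A\sbe\fS_i$ and $A'\sbe\fS_j$ are Knuth closed, so is $A\shu A'$. If $\fS(\Pi)$ and $\fS(\Pi')$ are Knuth closed, so is $\fS(\Pi\shu\Pi')$.
\item[(c)] For $n\ge1$, the set $\fS_n(132,312)$ is Knuth closed and has exactly one member with each descent set. Also $Q_n(132,312)$ is the sum of the $s_\la$ over the hooks $\la=(n-j,1^j)$.\qed
\end{enumerate}
\end{thm}

By (a), shuffling preserves the property that $Q_n$ is symmetric for all $n$. It was conjectured in~\cite[Section 3]{hps} that the same holds for Schur nonnegativity. This already fails for patterns of length four.

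\begin{prop}
\label{counter}
Let $\Pi$ be the set of permutations in $\fS_4$ whose descent set is neither $\{2\}$ nor $\{1,3\}$. Then $Q_n(\Pi)$ is Schur nonnegative for all $n$, but the coefficient of $s_{4,4}$ in $Q_8(\Pi\shu\Pi)$ is $-5$.
\end{prop}
\begin{proof}
For $n\le3$ we have $Q_n(\Pi)=s_1^n$. Five permutations in $\fS_4$ have each of the two descent sets, so $Q_4(\Pi)=5(F_{\{2\}}+F_{\{1,3\}})=5s_{2,2}$. A member of $\fS_5(\Pi)$ would have descent set $\{2,4\}$ or $\{1,3\}$, as one sees from its first four and last four entries. Deleting its middle entry would leave a pattern having exactly one of $1$ and $3$ as a descent, and such a pattern is in $\Pi$. So $Q_n(\Pi)=0$ for $n\ge5$.

Since $\Pi\shu\Pi\sbe\fS_8$, equation~\eqref{product} gives
$$
Q_8(\Pi\shu\Pi)=s_1^8-(s_1^4-5s_{2,2})^2=10s_1^4s_{2,2}-25s_{2,2}^2.
$$
The skew shape $(4,4)/(2,2)$ is a $2\times2$ square. So $s_{4,4}$ has coefficient $2$ in $s_1^4s_{2,2}$ and coefficient $1$ in $s_{2,2}^2$.
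\end{proof}

\section{Schur nonnegativity}
\label{non}

By the theorem of Davis, Putnam, Robinson, and Matiyasevich~\cite{mat}, no algorithm decides whether a polynomial with integer coefficients has an integer zero. So part 2 of Theorem~\ref{main} follows from~\eqref{onelength} and the next result.

\begin{thm}
\label{nonthm}
From $D\in\mathbb Z[z_1,\dots,z_p]$ one can compute $q$ and a $q$-bounded class $\cC$ such that $F(\cC)$ is symmetric and has the following properties. If $D$ has no integer zero, then $F(\cC)$ is Schur nonnegative. If $D$ has an integer zero, then $F(\cC)$ has infinitely many negative Schur coefficients.
\end{thm}

We may assume $p\ge1$, and we put $N=3p$. The first step is to encode $D$ in a signed sum of Knuth closed classes.

\begin{lem}
\label{signed}
One can compute $q_0$, signs $\ep_1,\dots,\ep_J$, and $q_0$-bounded Knuth closed classes $\cG_1,\dots,\cG_J\sbe\fS(\de_{N+1})$ such that the coefficients in
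$$
\sum_j\ep_jF(\cG_j)=\sum_\ka\ga(\ka)s_\ka
$$
have the following properties. If $D$ has no integer zero, then $\ga(\ka)\ge0$ for all $\ka$. Otherwise there are $\ka$ with $\ga(\ka)<0$ and $\ka_N$ arbitrarily large.
\end{lem}
\begin{proof}
Let $V(y)=\prod_{i<j}(y_i-y_j)$, where $y=(y_1,\dots,y_N)$, and consider the antisymmetric polynomial
$$
h(y)=V(y)\Big(\prod_{u\in\fS_N}D\big(y_{u_1}+y_{u_2}-2y_{u_3},\ \dots,\ y_{u_{N-2}}+y_{u_{N-1}}-2y_{u_N}\big)^2-1\Big).
$$
For a partition $\ka$ with at most $N$ rows, let $y(\ka)=(\ka_1+N-1,\ka_2+N-2,\dots,\ka_N)$. If $D$ has no integer zero, then $h(y(\ka))\ge0$ for all $\ka$. Every integer has the form $y_1+y_2-2y_3$ with $y_1,y_2,y_3$ distinct integers, and this expression is unchanged when all three are translated. So if $D$ has an integer zero, the product vanishes at some $N$ distinct integers, which can be taken as large as we like. Sorting them gives $\ka$ with $h(y(\ka))<0$ and $\ka_N$ arbitrarily large.

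Choose $r\ge1$ greater than the degree of $h$ in each variable. We work for the moment with symmetric functions in $x_1,\dots,x_N$. This does not affect the coefficients of Schur functions with at most $N$ rows, and the coefficient of $s_\ka$ in $G$ is the coefficient of $x^{y(\ka)}$ in $V(x)G$. Put
$$
H=\prod_i(1-x_i)^{-1},\qquad w=\prod_i(1-x_i)-1+s_1,\qquad W=x_1\cdots x_N\,w^r.
$$
Then $F(\fS(21))=H$ and $R(21)=wH$.

Let $\cV$ be the finite-dimensional rational vector space of antisymmetric polynomials in $y$ having degree less than $r$ in each variable. Let $U_i$ be the substitution $y_i\mapsto y_i-1$. As $W$ is symmetric, the operator $W(U_1,\dots,U_N)$ acts on $\cV$. It is multiplication by $W(1,\dots,1)=(N-1)^r\ne0$ plus an operator which lowers total degree, so it is invertible. Let $h'\in\cV$ be the preimage of $h$. Because of the bound on its degrees, the antisymmetric series $\sum_{y\ge0}h'(y)x^y$ is $H^r$ times an antisymmetric polynomial. Thus
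$$
\sum_{y\ge0}h'(y)x^y=V(x)\,G'H^r
$$
for a symmetric polynomial $G'$, which can be computed. Multiply both sides by $W$, whose degree in each variable is at most $r+1$. On the left, the coefficient of $x^y$ becomes $h(y)$ whenever all $y_i>r$. Hence, with $G=x_1\cdots x_NG'$,
\begin{equation}
\label{coeff}
\text{the coefficient of $s_\ka$ in $R(21)^rG$ is $h(y(\ka))$ whenever $\ka_N>r$.}
\end{equation}
After multiplying $h$ by a positive integer, we may assume that $G$ is a sum of terms $\pm s_\mu$ with $\mu$ nonempty.

For each such term, let $k=|\mu|$, choose an SYT $P$ of shape $\mu$, and set
$$
\Pi^-=\fS_k,\qquad \Pi^+=(\fS_k-K(P))\cup\fS_{k+1}.
$$
The classes $\fS(\Pi^\pm)$ are Knuth closed and differ by $K(P)$. Let $\Omega$ be the shuffle of $r$ copies of $\{21\}$. By Theorem~\ref{shuthm}, the classes $\fS(\Omega\shu\Pi^\pm)$ are Knuth closed and
$$
F(\fS(\Omega\shu\Pi^+))-F(\fS(\Omega\shu\Pi^-))=R(21)^rs_\mu.
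$$
Intersecting these classes with $\fS(\de_{N+1})$ removes exactly the Knuth classes with more than $N$ rows. Put the two intersections on our list, with the appropriate signs. By~\eqref{coeff}, the resulting list has $\ga(\ka)=h(y(\ka))$ whenever $\ka_N>r$.

Finally, for each minus sign on the list, append with a plus sign one copy of
$$
\{\si\in\fS(\de_{N+1})\mid t_{N-1}(\si)\le r\}.
$$
This class has a computable bound by Lemma~\ref{branch}. It contains all $f^\ka$ Knuth classes of each shape $\ka$ with at most $N$ rows and $\ka_N\le r$, and nothing else. No class on the list contains more than $f^\ka$ Knuth classes of shape $\ka$. So now $\ga(\ka)\ge0$ for $\ka_N\le r$, and the other coefficients have not changed.
\end{proof}

The second step is to produce the signs $\ep_j$ inside a single class. The five SYT of shape $(3,3)$ have the distinct descent sets
$$
\{3\},\quad\{2,4\},\quad\{2,5\},\quad\{1,4\},\quad\{1,3,5\}.
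$$
Let $A_+$ consist of the five members of $\fS_6(132,312)$ with these descent sets, and let $A_-$ consist of the remaining members. By Theorem~\ref{shuthm} (c),
\begin{equation}
\label{signs}
F(A_+)=s_{3,3}\qquad\text{and}\qquad F(A_-)=-s_{3,3}+\sum_{j=0}^5s_{6-j,1^j}.
\end{equation}
Choose $d\ge3$ large enough that there are distinct SYT $P_1,\dots,P_J$ of shape $(d,d)$. Put $k=2d+6$ and
$$
A_j=K(P_j)\shu A_{\ep_j}\sbe\fS_k\quad(1\le j\le J),\qquad \cT=\bigcup_{i,i'\ge0}\fS_i(321)\shu\fS_{i'}(132,312).
$$
The $A_j$ are disjoint subsets of $\cT$. By Theorem~\ref{shuthm}, $\cT$ is a Knuth closed class. Let $\cT_{<k}$ be the set of its members of length less than $k$.

If $\si$ contains $\de_{N+1}$, define its {\em pivot} to be the least $v$ such that $\si_{\le v}$ contains $\de_{N+1}$. Its {\em lower part} and {\em upper part} are the subsequences of entries less than $v$ and greater than $v$. Let $\cC$ consist of the permutations $\si$ such that
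\begin{itemize}
\item $\si$ avoids $\de_{N+1}$, or
\item the upper part of $\si$ is in $\cT_{<k}$, or
\item for some $j$, the upper part of $\si$ is in $A_j$ and the lower part is in $\cG_j$.
\end{itemize}

\begin{lem}
The set $\cC$ is a $q$-bounded class, where $q=N+k+q_0+2$.
\end{lem}
\begin{proof}
Let $\si\in\cC$, and suppose $\si-x$ contains $\de_{N+1}$. Viewed as an entry of $\si$, the pivot of $\si-x$ is at least as large as the pivot of $\si$. So the upper part of $\si-x$ is a subsequence of that of $\si$. If it is a proper subsequence, then it lies in $\cT_{<k}$. If not, then the pivot is the same entry and $x$ came from the lower part. In either case $\si-x\in\cC$.

If $\si\notin\cC$, keep a copy of $\de_{N+1}$ whose largest entry is the pivot. Keep the whole upper part if its length is at most $k$, and $k+1$ of its entries otherwise. If the upper part is in some $A_j$, keep also at most $q_0$ entries of the lower part which form a pattern outside $\cG_j$. The resulting pattern has the same pivot and is not in $\cC$.
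\end{proof}

We need two standard facts about the coefficient of $s_\la$ in a product of Schur functions.
\begin{enumerate}
\item[(L1)] If $s_\la$ occurs in $s_\mu s_\nu$, then $\la_{i+j-1}\le\mu_i+\nu_j$ for all $i,j$; see~\cite{ful}.
\item[(L2)] If the first column of $\la$ is longer than the sum of the lengths of the first columns of the factors, then the coefficient is zero. If it is equal to that sum, then the coefficient is unchanged when the first column is removed from $\la$ and from every factor.
\end{enumerate}
For (L2), transpose all the shapes and compare the highest powers of $x_1$.

\begin{proof}[Proof of Theorem~\ref{nonthm}]
For a Knuth closed class $\cG\sbe\fS(\de_{N+1})$, let $\cR(\cG)$ be the set of permutations which contain $\de_{N+1}$ and fall into $\cG$ when their largest entry is deleted. By Theorem~\ref{RS}, this set is Knuth closed. Its insertion tableaux arise from those of $\cG$ having exactly $N$ rows by placing a new largest entry in row $N+1$. So $F(\cR(\cG))$ is obtained from $F(\cG)$ by keeping the terms $s_\ka$ with exactly $N$ rows and replacing each by $s_{(\ka,1)}$. Splitting each permutation just above its pivot and using~\eqref{product}, we get
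$$
F(\cC)=F(\fS(\de_{N+1}))+F\big(\cR(\fS(\de_{N+1}))\big)F(\cT_{<k})+\sum_{j=1}^JF(\cR(\cG_j))\,s_{d,d}\,F(A_{\ep_j}).
$$
In particular, $F(\cC)$ is symmetric. Substituting~\eqref{signs} gives
\begin{equation}
\label{split}
F(\cC)=Z+s_{d,d}\,s_{3,3}\sum_{\ka}\ga(\ka)s_{(\ka,1)},
\end{equation}
where $\ka$ runs over partitions with exactly $N$ rows. Here $Z$ collects the first two terms above and the terms coming from the hooks in~\eqref{signs}, so it is Schur nonnegative. If $D$ has no integer zero, then~\eqref{split} is Schur nonnegative by Lemma~\ref{signed}.

Now fix $\ka$ with $N$ rows and $\ka_N\ge d$, and let
$$
\la=(\ka_1,\dots,\ka_N,d,d,3,3,1).
$$
We claim that the coefficient of $s_\la$ in $F(\cC)$ is $\ga(\ka)$. By Lemma~\ref{signed}, this will finish the proof.

By (L1), every shape $\nu$ in the product of a Schur function with at most two rows and a hook Schur function has $\nu_4\le1$. This applies in particular to the shapes in $F(\cT_{<k})$. So each shape in $Z$ either has at most $N$ rows or occurs in some $s_{(\ka',1)}s_\nu$, where $\ka'$ has $N$ rows and $\nu_4\le1$. By (L1) again, row $N+4$ of such a shape has length at most $2$. Since $\la_{N+4}=3$, the function $s_\la$ does not occur in $Z$.

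It remains to find the coefficient of $s_\la$ in $s_{d,d}\,s_{3,3}\,s_{(\ka',1)}$, where $\ka'$ has $N$ rows. The length of each column of $\la$ is the sum of the lengths of the corresponding columns of $(d,d)$, $(3,3)$, and $(\ka,1)$. Because $\ka_N\ge d$, each of the first $d$ columns of $(\ka',1)$ is at most as long as the corresponding column of $(\ka,1)$. Apply (L2) $d$ times. The coefficient is zero unless these $d$ columns agree. If they do agree, it is the coefficient of $s_{\ka-(d^N)}$ in $s_{\ka'-(d^N)}$. So it is $1$ for $\ka'=\ka$ and $0$ otherwise, which proves the claim.
\end{proof}

\section{Comments and open questions}

We close with two consequences of the proofs and some problems which they leave open.

\medskip

{\bf Stability.} In~\cite[Section 7]{hps} it is asked whether there is a threshold, depending only on the maximum length of a pattern in $\Pi$, such that symmetry of $Q_n(\Pi)$ below the threshold implies symmetry for all $n$. The same is asked for Schur nonnegativity. Such thresholds exist, simply because there are finitely many $\Pi$ of each maximum length. But a computable one would give an algorithm of the kind excluded by Theorem~\ref{main}.

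\begin{cor}
There is no computable function $\nu$ such that, for all $k$ and all $\Pi\sbe\fS_k$, symmetry of $Q_n(\Pi)$ for $n<\nu(k)$ implies its symmetry for all $n$. The same is true for Schur nonnegativity, even if one considers only those $\Pi$ for which $Q_n(\Pi)$ is symmetric for all $n$.\qed
\end{cor}

Theorems~\ref{symthm} and~\ref{nonthm} also show that both problems stay undecidable if ``for all $n$'' is replaced by ``for all sufficiently large $n$.'' This variant of symmetry was proposed by Marmor~\cite{mar}.

\medskip

{\bf Bounded numbers of rows.} In Section~\ref{sym}, a decreasing subsequence of a member of $\cX$ has at most $a$ entries before the core and at most $L$ within it. So $\cX\sbe\fS(\de_{2L+4})$, and equation~\eqref{error} remains true when both $\cC$ and $\cK$ are intersected with the Knuth closed class $\fS(\de_{2L+4})$. Since $L$ does not depend on the instance, symmetry is undecidable even for finite sets $\Pi$ which include one fixed decreasing pattern.

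\begin{question}
What is the least $j$ for which this holds with the pattern $\de_j$? Is symmetry of $Q_n(\Pi)$ for all $n$ decidable for finite sets $\Pi$ with $321\in\Pi$?
\end{question}

\medskip

{\bf Short patterns and small sets.} For any one value of $k$ there are finitely many $\Pi\sbe\fS_k$, so Theorem~\ref{main} does not rule out a table for $\fS_4$, and we have not produced one. Our constructions use very long patterns and very many of them. At the other extreme, Le's theorem~\cite{le} settles the case $\#\Pi\le k-1$.

\begin{question}
Is symmetry of $Q_n(\Pi)$ for all $n$ decidable for those $\Pi\sbe\fS_k$ whose cardinality is bounded by a fixed polynomial in $k$?
\end{question}

\end{document}
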